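# Canonical polyadic decomposition of third-order tensors: the limits of algebraic algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebraic algorithm for the Canonical Polyadic Decomposition (CPD) typically turns the tensor into a matrix with polynomial entries and extracts the factors from its kernel. For generic $n\times n\times n$ tensors, the best such algorithm reaches rank $(2-\varepsilon)n$ in time $\mathrm{poly}(n,2^{1/\varepsilon})$, although the CPD is unique up to rank of order $n^2$. We prove unconditional limits for this approach.

If the rank of the matrix is additive over the terms of its expansion and its degree is at most $R/2$, then reaching rank $R$ requires size $2^{\Omega(n/(2n-R))}$ for $R\le 2n-5\sqrt n$. This is optimal. For $R>2n$ the size is at least $2^{R-2n}$. Polynomial size therefore reaches exactly $2n-\Theta(n/\log n)$. Without additivity, we show that kernels of bounded degree and polynomial size cannot pass rank $O(n\log n)$.

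The main tool is an entropy argument. It also gives the sharp form of the Fortin–Reutenauer inequality between commutative and noncommutative rank.

**Key words.** Canonical Polyadic Decomposition, tensor, flattening, Koszul–Young flattening, noncommutative rank, entropy

**AMS subject classifications.** 15A69, 15A22, 68Q17

## 1. Introduction

### 1.1. Basic notations and terminology

We write $X^*$ for the conjugate transpose, $\langle X,Y\rangle=\operatorname{tr}X^*Y$, and $\|X\|$ for the Frobenius norm. Inequalities between Hermitian matrices refer to the positive semidefinite order. All projectors are orthogonal, and $\log$ has base 2. A *Gaussian vector* has independent standard complex normal entries, and $\mathbb E$ denotes expectation.

Throughout, $n\ge2$ and
$$\mathcal T=\mathcal T_1+\dots+\mathcal T_R,\qquad \mathcal T_r=\mathbf a_r\circ\mathbf b_r\circ\mathbf c_r\in\mathbb C^{n\times n\times n}.\tag{1.1}$$
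A property holds *generically* if it holds for all factor matrices $\mathbf A,\mathbf B,\mathbf C$ outside a proper algebraic set. Real factor matrices are Zariski dense, so our bounds also apply over $\mathbb R$. After composition with a projection, they apply to every format whose dimensions are at most $n$.

### 1.2. Problem statement

Domanov and De Lathauwer [9] computed the CPD under Kruskal's condition by linear algebra alone. They build a matrix from the entries of $\mathcal T$, compute its kernel, and finish with a generalized eigenvalue decomposition. We ask how large $R$ can be for any method of this kind, and at what cost.

A *flattening* is a nonconstant polynomial map $M$ from $\mathbb C^{n\times n\times n}$ to matrices of a fixed shape. Its *degree* $d$ is the largest degree of an entry. Its *size* $S$ is the smaller of the two matrix dimensions. It may depend on $n$ and $R$ in any way, and we assume no symmetry. Expand
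$$M(\lambda_1\mathcal T_1+\dots+\lambda_R\mathcal T_R)=\sum_\alpha\lambda^\alpha M_\alpha ,\tag{1.2}$$
and put
$$\mathcal K_M(\mathcal T_1,\dots,\mathcal T_R):=\bigcap_\alpha\ker M_\alpha=\bigcap_{\mathcal X\in\operatorname{span}\{\mathcal T_1,\dots,\mathcal T_R\}}\ker M(\mathcal X).$$

**Definition 1.1.** A flattening $M$ is

- (i) *additive at rank $R$* if generically $\operatorname{rank}M(\mathcal T)=\sum_\alpha\operatorname{rank}M_\alpha$;
- (ii) *faithful at rank $R$* if generically
$$\ker M(\mathcal T)=\mathcal K_M(\mathcal T_1,\dots,\mathcal T_R)\ne\mathcal K_M(\mathcal T_1,\dots,\mathcal T_{R-1}).$$

The equality in (ii) says that every kernel vector computed from $\mathcal T$ is annihilated by each term of (1.2). This is what lets the kernel reveal the factors. The inequality says that the last summand has an effect on the kernel. An additive flattening of degree $d\le R$ is faithful (see §4.1).

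The central identity of [9] is
$$\mathbf R_m(\mathcal T)=[\mathcal C_m(\mathbf A)\odot\mathcal C_m(\mathbf B)]\,\mathcal R_m(\mathbf C)^T.$$
It is an expansion (1.2) of degree $m$ into $\binom Rm$ matrices of rank one, and the working conditions of [9] make it additive. The matrices used in [6, 17, 22] are additive too. The higher-degree matrices of [10] need not be additive. They are faithful under the working conditions there, which force the kernel to be spanned by powers of vectors orthogonal to the maximal number of columns of $\mathbf C$.

### 1.3. Previous results on algebraic algorithms and their limits

The generic CPD is unique for $R$ up to a constant times $n^2$ [5]. Whether efficient algorithms can approach the uniqueness bounds was asked in [1].

The algorithm of [9] covers Kruskal's range $R\le 3n/2-1$, in general in exponential time. Sivan [22] recently obtained polynomial time under Kruskal's condition. For generic factors, Koiran [16] reached $4n/3$. Kothari, Moitra, and Wein [17] reached $(2-\varepsilon)n$ in time $\mathrm{poly}(n,2^{1/\varepsilon})$, using the Koszul–Young flattenings of [18]. Their algorithm rests on the following result.

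**Theorem 1.2** [17, §2.2.3]. *Let $1\le q\le n$ and $R\le 2n(1-2/q)-q$. There is a linear flattening of size at most $n2^q$ that is additive at rank $R$.*

For random, rather than generic, factors, analytic methods reach rank $n^{3/2}/\mathrm{polylog}\,n$ [20].

For a linear flattening $L$, let $\rho(L)$ be the largest rank of $L$ on a rank-1 tensor. The bound $\operatorname{rank}L(\mathcal X)\le 8n\rho(L)$ of [11] was improved to $(6n-4)\rho(L)$ in [14] (see also [3]). Lovitz found the optimal leading constant.

**Theorem 1.3** [19, Theorem 1.2]. *For every linear flattening $L$ and every tensor $\mathcal X$,*
$$\operatorname{rank}L(\mathcal X)\le\Big(2n-2+\frac2{n+1}\Big)\rho(L).$$

For additive flattenings of degree $d$, the bound in [17] is $R\le C(d)n$. These results leave three questions.

1. Theorem 1.3 does not involve the size. Is the factor $2^{1/\varepsilon}$ necessary?
2. Nonlinear flattenings can overcome some barriers to linear ones [8]. Can a higher degree improve the constant 2?
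3. As noted in [17], the known barriers do not cover nonadditive flattenings. Can these reach rank $n^{1+\delta}$?

### 1.4. New results

Below, $c>0$ is an absolute constant. The first theorem answers questions 1 and 2.

**Theorem 1.4.** *If a flattening of degree $d\le R$ and size $S$ is additive at rank $R$, then*
$$S\ge\binom Rd\qquad\text{and}\qquad R\le\Big(2-\frac c{\log 2S}\Big)n+d-1 .$$

**Corollary 1.5.** *Let $S_*$ be the least size of a flattening of degree at most $R/2$ that is additive at rank $R$.*

- (i) *If $n\le R\le2n-5\sqrt n$, then*
$$\log S_*=\Theta\Big(\log n+\frac n{2n-R}\Big).$$
- (ii) *If $R\ge2n-5\sqrt n$, then $\log S_*=\Omega(\sqrt n)$. If $R>2n$, then $S_*\ge2^{R-2n}$.*
- (iii) *For fixed $k>1$, the largest $R$ with $S_*\le n^k$ is $2n-\Theta(n/\log n)$.*

Thus the flattenings of [17] have optimal size, up to a polynomial, among all these additive flattenings. The next theorem answers question 3 for methods that read the factors from a kernel.

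**Theorem 1.6.** *If a flattening of degree $d$ and size $S$ is faithful at rank $R$, then*
$$R\le d\,\lceil 2n\ln 2d\rceil\,\log 2S .$$

Bounded degree and polynomial size give $R=O(n\log n)$. Rank $n^{1+\delta}$ requires $\max(2^d,S)\ge\exp(n^{\delta/2-o(1)})$.

Theorem 1.4 follows from a version of Theorem 1.3 that depends on the size.

**Theorem 1.7.** *For every linear flattening $L$ with $\rho=\rho(L)$ and every tensor $\mathcal X$,*
$$\operatorname{rank}L(\mathcal X)\le\Big(2-\frac c{\log2\rho}\Big)n\rho .$$

In particular, a linear flattening that certifies border rank greater than $(2-\varepsilon)n$ by the usual rank comparison has size at least $2^{c/\varepsilon-1}$.

Our last result concerns *linear matrices* $E(z)=\sum_kz_kE_k$ with $E_k\in\mathbb C^{b\times a}$. The *rank* of $E$ is $\max_z\operatorname{rank}E(z)$. A pair of subspaces $(U,V)$ is *invariant* if $E_kU\subseteq V$ for all $k$. Fortin and Reutenauer [13] showed that the noncommutative rank satisfies
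$$\operatorname{ncrk}E=\min\{a-\dim U+\dim V:\ (U,V)\text{ invariant}\},\tag{1.3}$$
and that it is at most twice the rank. Derksen and Makam [7] showed that the ratio can approach 2. We determine how fast it can do so.

**Theorem 1.8.** *If $E$ has rank $\rho\ge1$, then*
$$\operatorname{ncrk}E\le\Big(2-\frac c{\log2\rho}\Big)\rho .$$
*This is sharp up to the value of $c$.*

### 1.5. Organization

In §2 we show that a linear matrix close to equality in the Fortin–Reutenauer bound must be exponentially large. In §3 we find such a linear matrix inside every nearly optimal linear flattening. In §4 we pass to arbitrary degree and discuss the hypotheses.

### 1.6. Link with [19]

Lovitz proves Theorem 1.3 by rescaling the flattening and bounding a fourth moment. We use both steps, quoted in Lemma 3.1, and analyze the case of near equality.

Near equality produces random projectors that almost commute. Measuring them in succession removes a constant amount of entropy at each of $\Omega(1/\varepsilon)$ steps. This way of counting entropy goes back to Nayak's bound for random access codes [21]. Dimension bounds for almost commuting observables are studied in [4].

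## 2. Linear matrices of nearly extremal rank

Let $E(z)$ be a $b\times a$ linear matrix of rank $\rho\ge1$, and let $z$ be Gaussian. Put
$$G=E(z)^*E(z),\qquad H=E(z)E(z)^*.$$
Let $P$ and $Q$ be the projectors onto the ranges of $G$ and $H$. Both have rank $\rho$ almost surely. A bar denotes expectation, so $\bar G=\sum_k E_k^*E_k$ and $\bar H=\sum_k E_kE_k^*$. A prime denotes an independent copy.

### 2.1. Moments and block triangular form

**Lemma 2.1.**

- (i) $\mathbb E\|G-P\|^2=\mathbb E\|H-Q\|^2=\rho-2\operatorname{tr}\bar G+\|\bar G\|^2+\|\bar H\|^2$.
- (ii) $\mathbb E\|(I-P')PP'\|^2\le\|\bar P\|^2+\|\bar Q\|^2-\rho$.

*Proof.* (i) Wick's formula $\mathbb E\,\bar z_iz_j\bar z_kz_l=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}$ gives $\mathbb E\|G\|^2=\|\bar G\|^2+\|\bar H\|^2$. Moreover $\langle G,P\rangle=\operatorname{tr}G$, and $G$ and $H$ have the same nonzero eigenvalues.

(ii) Let $i_P$ be the dimension of the intersection of the ranges of $P$ and $P'$. Define $i_Q$ likewise.

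Since $E(z)$ has maximal rank, $E(z')$ maps $\ker E(z)$ into the range of $E(z)$. Otherwise $E(z+sz')$ would have larger rank for small $s\neq0$; this observation is due to Flanders [12]. Hence
$$i_Q\ge\dim E(z')\ker E(z)=(a-\rho)-(a-2\rho+i_P)=\rho-i_P .$$

The eigenvalues $\mu$ of $P'PP'$ lie in $[0,1]$, and $i_P$ of them equal 1. Therefore
$$\|(I-P')PP'\|^2=\sum\mu(1-\mu)\le\operatorname{tr}PP'-i_P .$$
Add the inequality $0\le\operatorname{tr}QQ'-i_Q$, use $i_P+i_Q\ge\rho$, and take expectations. ∎

We call $E$ *balanced* if $\bar G=\alpha I_a$ and $\bar H=\beta I_b$, where $\alpha=\rho/a$ and $\beta=\rho/b$. Its *excess* is $\eta=\alpha+\beta-1$. By Lemma 2.1(i) and the definition of $\eta$,
$$\mathbb E\|G-P\|^2=\mathbb E\|H-Q\|^2=\eta\rho,\qquad \rho=(1+\eta)\frac{ab}{a+b}.\tag{2.1}$$
In particular $0\le\eta\le1$.

The *slope* of a nonzero pair $(U,V)$ is $\dim V/(\dim U+\dim V)$. A linear matrix is *stable* if every proper nonzero invariant pair has slope greater than $b/(a+b)$. We use King's theorem [15, §6] for the Kronecker quiver: a stable linear matrix with $a,b\ge1$ becomes balanced after multiplication on the left and on the right by suitable invertible matrices.

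The next lemma is a refined Harder–Narasimhan filtration.

**Lemma 2.2.** *There are orthogonal decompositions $\mathbb C^a=\bigoplus_j U_j$ and $\mathbb C^b=\bigoplus_j V_j$, with dimensions $a_j,b_j$ and $a_j+b_j\ge1$, such that:*

- (i) *$E_kU_j\subseteq V_1\oplus\dots\oplus V_j$ for all $k$ and $j$;*
- (ii) *the slopes $y_j=b_j/(a_j+b_j)$ are nondecreasing;*
- (iii) *the diagonal blocks $U_j\to V_j$ are stable, and their ranks satisfy $\sum_j\rho_j\le\rho$.*

*Proof.* Among the nonzero invariant pairs of least slope, choose $(U_1,V_1)$ of least total dimension. The corresponding block is stable. Repeat with the block $U_1^\perp\to V_1^\perp$.

If $y_{j+1}<y_j$, then $(U_j\oplus U_{j+1},V_j\oplus V_{j+1})$ would contradict the choice made at step $j$. Finally, the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. ∎

Put $m_j=a_jb_j/(a_j+b_j)$. By King's theorem and (2.1),
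$$\rho_j=(1+\eta_j)m_j,\tag{2.2}$$
where $\eta_j$ is the excess of the balanced form of block $j$. If $a_jb_j=0$, we set $\eta_j=0$.

### 2.2. Small excess forces exponential size

**Proposition 2.3.** *For every $\delta\in(0,\frac12]$ there is $c_\delta>0$ with the following property. If $E$ is balanced and $\delta\le b/(a+b)\le1-\delta$, then $\eta\ge c_\delta/\log2\rho$.*

*Proof.* After transposing we may assume $a\ge b$. Then $\delta\le\alpha\le(1+\eta)/2$ and $a\le\rho/\delta$. Put $s=4/\delta$ and $\gamma=1/(4s)$. We may assume
$$(s+1)\sqrt\eta\le1/20,$$
since otherwise $\eta$ is bounded below by a constant depending only on $\delta$.

*Step 1: the projectors almost commute.* The matrix $\bar P-\alpha I=\mathbb E(P-G)$ has trace zero. By (2.1) its squared norm is at most $\eta\rho$. Thus $\|\bar P\|^2\le(\alpha+\eta)\rho$, and likewise $\|\bar Q\|^2\le(\beta+\eta)\rho$. Lemma 2.1(ii) gives
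$$\mathbb E\|(I-P')PP'\|^2\le3\eta\rho .\tag{2.3}$$

*Step 2: successive measurements.* Take independent Gaussian vectors $z^{(1)},z^{(2)},\dots$ with projectors $P_1,P_2,\dots$. Write $P_i^1=P_i$ and $P_i^0=I-P_i$. For $w\in\{0,1\}^k$ put
$$K_w=P_k^{w_k}\cdots P_1^{w_1}.$$
Then $\sum_wK_w^*K_w=\sum_wK_wK_w^*=I$.

Given all the $z^{(i)}$, draw bits $w_1,w_2,\dots$ so that the first $k$ bits equal $w$ with probability $\|K_w\|^2/a$. These laws are consistent as $k$ varies. For the word $w$ drawn, define the density matrices
$$\sigma_k=K_w^*K_w/\|K_w\|^2,\qquad\tau_k=K_wK_w^*/\|K_w\|^2 .$$
Let $\mathcal F_k$ be generated by all the $z^{(i)}$ and by $w_1,\dots,w_k$. The definitions give
$$\sigma_0=\frac Ia,\qquad\mathbb E[\sigma_{k+1}\mid\mathcal F_k]=\sigma_k,\qquad\mathbb E\tau_k=\frac Ia,$$
$$\pi:=\Pr(w_{k+1}=1\mid\mathcal F_k)=\operatorname{tr}\tau_kP_{k+1}.$$
Moreover, $\tau_k$ is independent of $z^{(k+1)}$.

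*Step 3: the next bit is unpredictable.* Let $Y=\operatorname{tr}\tau_kG(z^{(k+1)})$. Given $\tau_k$, this is a positive semidefinite Hermitian form in a Gaussian vector. Its eigenvalues $\mu_i$ have sum $\alpha$, so
$$\mathbb E\exp(-sY)=\mathbb E\prod_i(1+s\mu_i)^{-1}\le(1+s\alpha)^{-1}\le1/5 .$$
By Cauchy–Schwarz and (2.1),
$$\mathbb E(Y-\pi)^2\le\mathbb E\operatorname{tr}\tau_k\big(G(z^{(k+1)})-P_{k+1}\big)^2=\eta\rho/a\le\eta .$$
Consequently $\mathbb E\exp(-s\pi)\le1/5+s\sqrt\eta$.

On $[0,1]$ we have $(1-\pi)(1-s\pi)\le\exp(-s\pi)$. Since $\mathbb E\pi=\alpha$, it follows that
$$s\,\mathbb E\,\pi(1-\pi)\ge1-\alpha-\tfrac15-s\sqrt\eta\ge\tfrac14 .$$
That is,
$$\mathbb E\operatorname{Var}(w_{k+1}\mid\mathcal F_k)\ge\gamma .\tag{2.4}$$

*Step 4: the next bit is recorded in $\sigma_{k+1}$.* Let $X=\operatorname{tr}\sigma_{k+1}P_{k+1}\in[0,1]$. Summing over the two values of $w_{k+1}$ gives
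$$\mathbb E|X-w_{k+1}|=\frac1a\,\mathbb E\sum_{w\in\{0,1\}^k}\big(\|P^1_{k+1}K_wP^0_{k+1}\|^2+\|P^0_{k+1}K_wP^1_{k+1}\|^2\big).$$

Define the map
$$\Phi(Z)=\mathbb E\,[P'ZP'+(I-P')Z(I-P')].$$
It is an average of orthogonal projections for the Frobenius inner product. So it is self-adjoint with spectrum in $[0,1]$. It also satisfies $\Phi(I)=I$ and $\mathbb E\sum_wK_wZK_w^*=\Phi^k(Z)$.

Since $P_{k+1}$ is independent of the matrices $K_w$, each of the two terms above contributes $a^{-1}\mathbb E\langle P,(\mathrm{id}-\Phi^k)P\rangle$. We have $1-x^k\le k(1-x)$ on $[0,1]$, and
$$\mathbb E\langle P,(\mathrm{id}-\Phi)P\rangle=2\,\mathbb E\|(I-P')PP'\|^2 .$$
By (2.3),
$$\mathbb E(X-w_{k+1})^2\le\mathbb E|X-w_{k+1}|\le12k\eta\rho/a\le12k\eta .\tag{2.5}$$

*Step 5: entropy.* The map $X\mapsto(\mathbb E\operatorname{Var}(X\mid\mathcal F_k))^{1/2}$ is a seminorm bounded by the $L^2$ norm. So (2.4) and (2.5) imply
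$$\mathbb E\operatorname{Var}(X\mid\mathcal F_k)\ge\gamma/4\qquad\text{whenever }48k\eta\le\gamma .$$

Let $h(\sigma)=-\operatorname{tr}\sigma\ln\sigma$ and $D(\sigma\|\sigma')=\operatorname{tr}\sigma(\ln\sigma-\ln\sigma')$. The quantum Pinsker inequality [24, Chapter 5] bounds $D(\sigma\|\sigma')$ below by half the squared trace norm of $\sigma-\sigma'$. Hence $D(\sigma\|\sigma')\ge2(\operatorname{tr}(\sigma-\sigma')\Pi)^2$ for every projector $\Pi$.

Because $\mathbb E[\sigma_{k+1}\mid\mathcal F_k]=\sigma_k$, we obtain
$$\mathbb Eh(\sigma_k)-\mathbb Eh(\sigma_{k+1})=\mathbb ED(\sigma_{k+1}\|\sigma_k)\ge2\,\mathbb E\operatorname{Var}(X\mid\mathcal F_k)\ge\gamma/2$$
for every $k\ge0$ with $48k\eta\le\gamma$. The entropy starts at $\ln a$ and stays nonnegative. Therefore $\eta>0$ and
$$\frac{\gamma^2}{96\eta}\le\ln a\le\ln(\rho/\delta).$$
This proves the proposition. ∎

*Proof of Theorem 1.8.* In (1.3), take the invariant pair formed by the blocks of Lemma 2.2 with $y_j<1/2$. This gives
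$$\operatorname{ncrk}E\le\sum_j\min(a_j,b_j)=\sum_j\frac{m_j}{\max(y_j,1-y_j)} .$$
If $y_j\notin[\frac13,\frac23]$, the $j$th term is at most $\frac32\rho_j$. Otherwise it is at most $2\rho_j/(1+\eta_j)\le(2-\eta_j)\rho_j$, and Proposition 2.3 gives $\eta_j\ge c_{1/3}/\log2\rho$. Now use $\sum_j\rho_j\le\rho$. Sharpness is shown in Example 4.2. ∎

### 2.3. Linear matrices that are not balanced

The next proposition applies to an arbitrary linear matrix. Roughly, it says that if $G$ is very close to a projector, then $\bar G$ has little weight on eigenvalues far from both 0 and 1.

**Proposition 2.4.** *Let $\Delta=\mathbb E\|G-P\|^2$, $\delta\in(0,\frac12]$, and $0\le Z\le I_a$. Then*
$$\langle\bar G,Z\rangle-\|\bar G\|^2\le\delta(\operatorname{tr}Z+\rho)+\frac{\Delta\log2\rho}{c_\delta}+\sqrt\Delta\,\big(\sqrt{\operatorname{tr}Z}+2\sqrt\rho\big).$$

*Proof.* Use the decompositions of Lemma 2.2. Let $Y$ act as $y_j$ on $U_j$, and let $\tilde Y$ act as $1-y_j$ on $V_j$. Since $a_jy_j=b_j(1-y_j)=m_j$,
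$$\|Y\|^2+\|\tilde Y\|^2=\operatorname{tr}Y=\sum_jm_j\le\rho .$$

A block $U_j\to V_l$ of $E$ vanishes unless $l\le j$, and in that case $y_j+(1-y_l)\ge1$. Hence $\langle Y,\bar G\rangle+\langle\tilde Y,\bar H\rangle\ge\operatorname{tr}\bar G$. Substituting this in Lemma 2.1(i) and completing the squares gives
$$\Delta\ge\Big(\rho-\sum_jm_j\Big)+\|\bar G-Y\|^2+\|\bar H-\tilde Y\|^2 .$$

By (2.2), the first term is at least $\sum_j\eta_jm_j$. Let $m$ be the sum of the $m_j$ with $\delta\le y_j\le1-\delta$. Proposition 2.3 now yields
$$m\le\frac{\Delta\log2\rho}{c_\delta},\qquad\|\bar G-Y\|\le\sqrt\Delta .$$

Split $\langle Y,Z\rangle$ according to the slope. The blocks with $y_j<\delta$ contribute at most $\delta\operatorname{tr}Z$. Those with $\delta\le y_j\le1-\delta$ contribute at most $m$. Each remaining block contributes at most $a_jy_j\le a_jy_j^2+\delta m_j$. Thus
$$\langle Y,Z\rangle-\|Y\|^2\le\delta(\operatorname{tr}Z+\rho)+m .$$

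It remains to add the two estimates
$$\langle\bar G-Y,Z\rangle\le\sqrt{\Delta\operatorname{tr}Z},\qquad\|Y\|^2-\|\bar G\|^2\le2\langle Y,Y-\bar G\rangle\le2\sqrt{\rho\Delta}.\qquad∎$$

## 3. Linear flattenings of third-order tensors

### 3.1. Rescaling and fourth moments

**Lemma 3.1** [19, Lemmas 4.1 and 4.2]. *Let $L_0$ be a linear flattening and $N=\max_{\mathcal X}\operatorname{rank}L_0(\mathcal X)$. There is a linear flattening $L(\mathcal X)=\sum x_{ijk}L_{ijk}$, with $N\times N$ coefficients, such that $\rho(L)\le\rho(L_0)$ and*
$$\sum_{i,j,k} L_{ijk}^*L_{ijk}=\sum_{i,j,k} L_{ijk}L_{ijk}^*=I_N .\tag{3.1}$$
*If (3.1) holds and $F=L(u_1\circ u_2\circ u_3)$, with $u_1,u_2,u_3$ independent and uniform on the unit sphere of $\mathbb C^n$, then*
$$\mathbb E\|F\|^2=\frac N{n^3},\qquad\mathbb E\|F^*F\|^2\le\frac{2N}{n^4(n+1)}.$$

The bound in Theorem 1.7 increases with $\rho$. So it suffices to fix $L$ satisfying (3.1), put $\rho=\rho(L)$ and $\lambda=N/\rho$, and prove
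$$\lambda\le\Big(2-\frac c{\log2\rho}\Big)n .\tag{3.2}$$
As in [19], the inequality $\|F\|^4\le\rho\|F^*F\|^2$ and Lemma 3.1 give
$$\lambda\le\frac{2n^2}{n+1}\le2n-1 .\tag{3.3}$$

Now let $x_1,x_2,x_3\in\mathbb C^n$ be independent Gaussian vectors, and put
$$G=\lambda^{-1}L(x_1\circ x_2\circ x_3)^*L(x_1\circ x_2\circ x_3).$$
Let $P$ be the projector onto the range of $G$. For $J\subseteq\{1,2,3\}$, let $G_J$ be the expectation of $G$ conditional on $(x_i)_{i\in J}$. Note that $\mathbb E\operatorname{tr}G=\rho$.

For $T\subseteq\{1,2,3\}$ define
$$w_T=\frac1N\sum\operatorname{tr}L_{\iota_1}^*L_{\iota_2}L_{\iota_3}^*L_{\iota_4}.$$
The sum is over index triples with $\iota_1=\iota_2$, $\iota_3=\iota_4$ in the modes outside $T$, and $\iota_2=\iota_3$, $\iota_4=\iota_1$ in the modes in $T$. Wick's formula, applied in each mode, gives
$$\mathbb E\|G_J\|^2=\frac\rho\lambda\sum_{T\subseteq J}w_T .\tag{3.4}$$

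By (3.1), $w_\emptyset=w_{\{1,2,3\}}=1$. Write
$$p_i=w_{\{i\}},\qquad q_i=w_{\{1,2,3\}\setminus\{i\}},\qquad p=\sum_i p_i,\qquad q=\sum_i q_i .$$
These numbers are real by (3.4). Transposing $L$ exchanges $p$ and $q$, so we may assume $p\ge q$.

Define $\eta\ge0$ by $\mathbb E\|G-P\|^2=\eta\rho$. Then $\mathbb E\|G\|^2=(1+\eta)\rho$. Since $\mathbb E\|x_i\|^4=n(n+1)$, Lemma 3.1 and (3.4) give
$$\lambda(1+\eta)=2+p+q\le\frac{2(n+1)^2}n\le2n+5 .\tag{3.5}$$

### 3.2. Near equality

**Proposition 3.2.** *There is an absolute constant $c_1\in(0,1]$ such that $n\ge160^2$ and $\lambda\ge1.9\,n$ imply $\eta\ge c_1/\log2\rho$.*

*Proof.* Put $X_i=\lambda G_{\{i\}}/\|x_i\|^2$. This matrix depends only on the direction of $x_i$. By (3.1), its values on an orthonormal basis sum to $I$. Hence
$$0\le X_i\le I,\qquad\mathbb EX_i=I/n .$$
The length and the direction of $x_i$ are independent. So (3.4) gives $n(n+1)\mathbb E\|X_i\|^2=N(1+p_i)$, and therefore
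$$\mathbb E\langle G_{\{i\}},X_i\rangle=\frac{\rho(1+p_i)}{n+1}.$$

For $\{i,j,k\}=\{1,2,3\}$ define
$$\Gamma_k:=\mathbb E\langle G_{\{i,j\}},X_i+X_j\rangle-\mathbb E\|G_{\{i,j\}}\|^2 .$$
The preceding formula and (3.4) give
$$\Gamma_k=\rho\Big(\frac{2+p_i+p_j}{n+1}-\frac{1+p_i+p_j+q_k}\lambda\Big).$$
We have $q\le p$, and (3.5) implies $1+p\ge\lambda/2$. Thus
$$\Gamma_1+\Gamma_2+\Gamma_3\ge\rho(1+p)\Big(\frac2{n+1}-\frac3\lambda\Big)\ge\rho\Big(\frac\lambda{n+1}-\frac32\Big)\ge0.3\,\rho .$$
After relabeling the modes we may assume $\Gamma_3\ge0.1\,\rho$.

For almost all $(x_1,x_2)$, the linear matrix
$$z\mapsto\lambda^{-1/2}L(x_1\circ x_2\circ z)$$
has rank $\rho$. In the notation of §2, it has $\bar G=G_{\{1,2\}}$, and its quantity $\Delta$ has mean $\eta\rho$ over $(x_1,x_2)$. We apply Proposition 2.4 to it with $\delta=1/200$ and
$$Z=X_1+(I-X_1)X_2(I-X_1).$$
This choice is admissible, because $0\le Z\le X_1+(I-X_1)^2\le I$. By (3.3),
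$$\mathbb E\operatorname{tr}Z\le\mathbb E\operatorname{tr}(X_1+X_2)=2N/n\le4\rho .$$

Next, $X_1+X_2-Z=X_1X_2+(I-X_1)X_2X_1$. Since $X_1$ and $X_2$ are independent,
$$\mathbb E\|X_1+X_2-Z\|^2\le4\,\mathbb E\|X_1X_2\|^2\le4\,\mathbb E\operatorname{tr}X_1X_2=\frac{4N}{n^2}\le\frac{8\rho}n .$$
Also $\mathbb E\|G_{\{1,2\}}\|^2\le(1+\eta)\rho\le2\rho$, by (3.5) and $\lambda\ge1.9\,n$. Consequently
$$\mathbb E\langle G_{\{1,2\}},X_1+X_2-Z\rangle\le4\rho/\sqrt n .$$

Taking expectations in Proposition 2.4 and using Cauchy–Schwarz, we obtain
$$0.1\le\frac{\Gamma_3}\rho\le5\delta+\frac{\eta\log2\rho}{c_\delta}+4\sqrt\eta+\frac4{\sqrt n}.$$
The first and last terms on the right are each at most $1/40$. So one of the other two is at least $1/40$. The claim follows with $c_1=\min(c_\delta/40,\,160^{-2})$. ∎

*Proof of Theorem 1.7.* We prove (3.2). If $n<160^2$, it follows from (3.3). If $\lambda<1.9\,n$, it is immediate.

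Otherwise put $\theta=c_1/\log2\rho\le1$. By (3.5) and Proposition 3.2,
$$\lambda\le\frac{2n+5}{1+\theta}\le2n+5-\theta n .$$
Averaging this bound and (3.3), with weights $1/6$ and $5/6$, gives $\lambda\le2n-\theta n/6$. ∎

## 4. Overall results

### 4.1. Additive flattenings

*Proof of Theorem 1.4.* Let $\Lambda$ be the symmetric $d$-linear map associated with the part of $M$ of degree $d$. If $\alpha$ is the indicator vector of a set $\{r_1,\dots,r_d\}$, then
$$M_\alpha=d!\,\Lambda(\mathcal T_{r_1},\dots,\mathcal T_{r_d}).$$
Let $\rho$ be the maximal rank of $\Lambda$ on $d$-tuples of rank-1 tensors. Rank-1 tensors span the whole space, so $\rho\ge1$.

Choose the summands in (1.1) generically. All $\binom Rd$ matrices above then have rank $\rho$. Additivity gives $S\ge\binom Rd\rho$.

If the rank of a sum of matrices equals the sum of their ranks, then the same holds for every subsum. Apply this to the sets $\{1,\dots,d-1,r\}$ with $d\le r\le R$. The linear flattening
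$$L(\mathcal X)=\Lambda(\mathcal T_1,\dots,\mathcal T_{d-1},\mathcal X)$$
therefore satisfies $\rho(L)=\rho$ and
$$\operatorname{rank}L(\mathcal T_d+\dots+\mathcal T_R)=(R-d+1)\rho .$$
Theorem 1.7 and $\rho\le S$ complete the proof. ∎

The proof also shows that $M$ is faithful. By additivity, the row space of $M(\mathcal T)$ is the direct sum of the row spaces of the $M_\alpha$. One of the nonzero $M_\alpha$ involves $\mathcal T_R$.

*Proof of Corollary 1.5.* For $1\le d\le R/2$ we have $\binom Rd\ge\max(R,2^d)$. So Theorem 1.4 gives $S\ge R$ and $d\le\log S$. With $s=\log2S$ and $j=2n-R$, it also gives
$$j\ge\frac{cn}s-s,\qquad R\le2n+\log S .$$
Either $s\ge\sqrt{cn/2}$, or $j\ge cn/(2s)$. This proves (ii) and the lower bound in (i).

For the upper bound in (i), let $5\sqrt n\le j\le n$ and $q=\lceil8n/j\rceil$. Then $4n/q\le j/2$ and $q\le j/2$. Theorem 1.2 applies and gives $S_*\le n2^q$.

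Part (iii) follows from the lower bounds just proved and from Theorem 1.2 with $q=\lfloor(k-1)\log n\rfloor$. ∎

### 4.2. Faithful flattenings

The next lemma shows that a fixed number of rank-1 tensors, of order $dn\log 2d$, captures half of the rank that a flattening can attain. Its argument-by-argument treatment of the degree is analogous to the use of sums of small-bias generators against low-degree polynomials [2].

**Lemma 4.1.** *Let $M$ be a matrix of polynomials of degree at most $d\ge1$. Put $u=\lceil2n\ln2d\rceil$ and $k=du$. For every tensor $\mathcal X$ there are rank-1 tensors $\mathcal S_1,\dots,\mathcal S_k$ such that*
$$\operatorname{codim}\mathcal K_M(\mathcal S_1,\dots,\mathcal S_k)\ge\tfrac12\operatorname{rank}M(\mathcal X).$$

*Proof.* First consider an affine map $F=F(0)+L$. Put $K_0=\ker F(0)$. Given $K_{j-1}$, choose a rank-1 tensor $\mathcal S_j$ that maximizes the rank of $L(\mathcal S_j)$ on $K_{j-1}$. Put
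$$K_j=K_{j-1}\cap\ker F(\mathcal S_j),\qquad f_j=\operatorname{codim}K_j .$$
On $K_{j-1}$ the maps $F$ and $L$ agree. Theorem 1.3, applied to the restriction of $L$ to $K_{j-1}$, gives
$$\operatorname{rank}F(\mathcal X)\le f_{j-1}+2n(f_j-f_{j-1}).$$
Thus
$$\operatorname{rank}F(\mathcal X)-f_j\le\Big(1-\frac1{2n}\Big)\big(\operatorname{rank}F(\mathcal X)-f_{j-1}\big).$$
After $u$ steps, the matrix obtained by stacking $F(0),F(\mathcal S_1),\dots,F(\mathcal S_u)$ has rank at least $(1-\frac1{2d})\operatorname{rank}F(\mathcal X)$.

For general $M$, let $\Lambda_j$ be the symmetric $j$-linear map associated with its part of degree $j$. Put
$$B(\mathcal X_1,\dots,\mathcal X_d)=\sum_{J\subseteq\{1,\dots,d\}}\binom d{|J|}^{-1}\Lambda_{|J|}\big((\mathcal X_i)_{i\in J}\big).$$
The map $B$ is affine in each argument, and $B(\mathcal X,\dots,\mathcal X)=M(\mathcal X)$.

Apply the affine case to the first argument, keeping the others equal to $\mathcal X$. The resulting stacked matrix is affine in the second argument, so we can apply the affine case again. After $d$ rounds we have chosen $k$ rank-1 tensors. We also have a stacked matrix of rank at least
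$$\Big(1-\frac1{2d}\Big)^d\operatorname{rank}M(\mathcal X)\ge\tfrac12\operatorname{rank}M(\mathcal X).$$
Its blocks are values of $B$ at arguments in $W=\operatorname{span}\{\mathcal S_1,\dots,\mathcal S_k\}$.

If $M(\cdot)v$ vanishes on $W$, then each $\Lambda_j(\cdot)v$ vanishes on $W^j$, by polarization. Hence $\mathcal K_M(\mathcal S_1,\dots,\mathcal S_k)$ lies in the kernel of the stacked matrix. ∎

*Proof of Theorem 1.6.* Let $f(m)$ be the largest codimension of $\mathcal K_M(\mathcal T_1,\dots,\mathcal T_m)$ over all $m$-tuples of rank-1 tensors. This codimension is the rank of the matrix obtained by stacking the $M_\alpha$. So the maximum is attained generically. Faithfulness gives
$$f(R-1)<f(R)=\operatorname{rank}M(\mathcal T)\le S .$$

Fix generic summands in (1.1) and $0\le m<R$. Let $\tilde M(\mathcal X)$ be the restriction of $M(\mathcal T_1+\dots+\mathcal T_m+\mathcal X)$ to the subspace $\mathcal K_M(\mathcal T_1,\dots,\mathcal T_m)$. By faithfulness,
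$$\operatorname{rank}\tilde M(\mathcal T_{m+1}+\dots+\mathcal T_R)=f(R)-f(m).$$

Apply Lemma 4.1 to $\tilde M$. The resulting subspace $\mathcal K_{\tilde M}(\mathcal S_1,\dots,\mathcal S_k)$ contains $\mathcal K_M(\mathcal T_1,\dots,\mathcal T_m,\mathcal S_1,\dots,\mathcal S_k)$. Hence
$$f(m+k)\ge f(m)+\tfrac12\big(f(R)-f(m)\big).$$
So the gap $f(R)-f(m)$ is at least halved whenever $m$ increases by $k$.

For $j=\lfloor(R-1)/k\rfloor$ we obtain
$$1\le f(R)-f(jk)\le2^{-j}S .$$
Therefore $R\le(j+1)k\le k\log2S$. ∎

### 4.3. Discussion of working conditions

Theorems 1.4 and 1.6 concern the two classes in Definition 1.1. They are not lower bounds for arbitrary algorithms.

Some hypothesis of this kind is to be expected. Every polynomial is the determinant of a flattening of degree one [23]. A superpolynomial size bound for all flattenings whose rank drops on tensors of rank $R$ would therefore bound the determinantal complexity of every equation of the $R$th secant variety. We do not prove such a bound.

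The restriction $d\le R/2$ in Corollary 1.5 is used only to obtain $\binom Rd\ge\max(R,2^d)$. Theorem 1.6 has no restriction on the degree.

For faithful flattenings of bounded degree and polynomial size, we have not determined the exact limit. It lies between $2n-O(n/\log n)$ and $O(n\log n)$.

### 4.4. Examples

**Example 4.2.** Let $q=2t+1$, and let $E(z)$ be exterior multiplication by $z/\sqrt q$, as a map $\bigwedge^t\mathbb C^q\to\bigwedge^{t+1}\mathbb C^q$. This linear matrix is balanced, with
$$a=b=\binom qt,\qquad\rho=\binom{2t}t,\qquad\eta=\frac1q .$$
For orthogonal vectors $z$ the projectors $P$ commute exactly. Measuring them along an orthonormal basis removes all of the entropy $\ln a=\Theta(q)$. Thus Proposition 2.3 is sharp up to the constant.

By [7], $\operatorname{ncrk}E=(2-\frac1{t+1})\rho$. Since $\log2\rho\le2(t+1)$, we get
$$\operatorname{ncrk}E\ge\Big(2-\frac2{\log2\rho}\Big)\rho .$$
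This proves the sharpness asserted in Theorem 1.8.

**Example 4.3.** For an $n\times n\times n$ tensor of rank $R=(1+\delta)n$, with $0<\delta<1$ fixed, the algorithm of [9] uses degree $m=\delta n+2$. The first inequality of Theorem 1.4 shows that every additive flattening of this degree has exponential size. Theorem 1.2 reaches the same rank with degree one and size $O(n)$. By the second inequality of Theorem 1.4, each additional unit of degree can raise the limit $2n$ by at most one.

## 5. Conclusion

For additive flattenings of degree at most $R/2$, we have determined the trade-off between size and rank throughout the range $n\le R\le2n-5\sqrt n$. Polynomial size reaches $2n-\Theta(n/\log n)$, and rank $(2+\delta)n$ needs exponential size. Faithful flattenings of bounded degree and polynomial size stop at rank $O(n\log n)$, whether or not they are additive.

A polynomial-time algorithm for generic tensors of rank $n^{1+\delta}$ would therefore need a faithful flattening whose degree is a power of $n$ and which can still be evaluated efficiently, or a principle other than faithful kernels. It remains open whether the logarithmic factor in Theorem 1.6 can be removed.
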